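\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newcommand{\DC}{\mathcal{DC}_1}
\newcommand{\SC}{\mathcal{SC}_1}
\newcommand{\F}{\mathcal{F}_1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{cup}}
\newcommand{\Ca}{\mathrm{cap}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title{Peak reduction for Soergel diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\begin{abstract}
Elias and Khovanov presented the category of Bott--Samelson bimodules for the symmetric group by planar diagrams and local relations. We give a short, self-contained proof of their theorem, over any commutative ring. It rests on the fact that a diagram never needs more strands of its largest color in the middle than it has at its ends.
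\end{abstract}

\section{Introduction}

Soergel~\cite{So1,So2} realized the Hecke algebra of a Weyl group as the Grothendieck ring of a category of bimodules over a polynomial ring. Every object of this category is a summand of a sum of Bott--Samelson bimodules, so it is the maps between these that one needs to understand. Libedinsky found a basis for them~\cite{Li1}, and a presentation when the Coxeter group is right-angled~\cite{Li2}. For the symmetric group, Elias and Khovanov~\cite{EK} defined a category $\DC$ of colored planar graphs modulo local relations, together with a functor $\F$ to the category $\SC$ of Bott--Samelson bimodules. They proved that $\F$ is an equivalence.

We know of two proofs. That of~\cite{EK} simplifies a graph one color at a time, shrinking cycles by a system of strict and weak moves until only trees remain. This bounds certain Hom spaces from above. The bound is spread to all Hom spaces through a characterization of the standard form on the Hecke algebra, and is then compared with graded ranks on the bimodule side. The proof of Elias and Williamson~\cite{EW}, which treats general Coxeter groups, shows that double leaves span. It needs the structure of cycles among reduced expressions and a long induction, and it passes to bimodules through the results of Soergel and Libedinsky.

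Here we give a shorter proof (Theorem~\ref{main} in Section~\ref{sec-conseq}), in three parts.
\begin{itemize}
\item Count the strands of the largest color at each height of a diagram. Every local maximum of this count can be lowered, by a lemma about diagrams with just two nodes of that color. This replaces both the reduction of arbitrary graphs to trees and the double leaves argument.
\item Adding a dot in a new largest color is surjective on maps out of the unit object in $\DC$, and bijective in $\SC$. Induction on colors then gives fullness and faithfulness together. No Hecke algebra, Hom formula or graded rank appears.
\item With all legs turned up, the 4-valent and 6-valent vertices, and both sides of each associativity relation involving them, are given by one formula, $\prod_{i<j}(a_i-b_j)$. This removes the long calculations from the proof that $\F$ is well defined.
\end{itemize}
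We use no theorem about Soergel bimodules or their diagrams without proving it.

Several ideas are borrowed. From~\cite{EK} we take the use of an extremal color, Lemma~\ref{thin}, and the habit of testing relations on $1\ot\dots\ot1$. Case (c) of Lemma~\ref{peak} is their argument for the associativity move, arranged so that no weak moves are needed. Induction on the width of a diagram, with all colors counted, occurs in~\cite[Section 7]{EW}, and lowering peaks is a standard device in rewriting theory. The induction on colors imitates the construction of the Markov trace~\cite{Jo}, whose bimodule version appears in~\cite{Kh}. The product above is the top double Schubert polynomial (see~\cite{Fu}). That it should govern the three-color relation is suggested by~\cite{El}, where such diagrams are used to project to the bimodule of the longest element.

\section{Preliminaries}

Fix $n\ge1$ and a commutative ring $\Bbbk$. The numbers $1,\dots,n$ are called \emph{colors}. Two colors are \emph{adjacent} if they differ by one, and \emph{distant} if they differ by more. For a word $X$ in the colors, $X^*$ is the reversed word and $|X|_s$ is the number of letters equal to $s$.

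\subsection{Soergel bimodules}

Let $R=\Bbbk[x_1,\dots,x_{n+1}]$, with $\deg x_j=2$. The color $s$ acts on $R$ by exchanging $x_s$ and $x_{s+1}$. The ring $R$ is free over the invariant ring $R^s$ with basis $1,x_{s+1}$, and the operator $\partial_sf=(f-sf)/(x_s-x_{s+1})$ is an $R^s$-linear map $R\to R^s$. For $X=s_1\dots s_d$ put
\[
B_X=R\ot_{R^{s_1}}R\ot_{R^{s_2}}\dots\ot_{R^{s_d}}R,
\]
graded so that $1=1\ot\dots\ot1$ has degree $-d$. These $R$-bimodules and all bimodule maps between them form the monoidal category $\SC$.

We regard $B_X$ as a commutative ring. Number its tensor factors $0,\dots,d$, and write $x_j^{(k)}$ for $x_j$ in factor $k$. The \emph{outer} variables are $a_j=x_j^{(0)}$ and $b_j=x_j^{(d)}$. We identify a bimodule map $R\to B_X$ with the image of $1$, which can be any \emph{central} element, that is, any element killed by all $a_j-b_j$. For example, $a_s-b_{s+1}$ is central in $B_s$, because $(a_s-b_s)(a_s-b_{s+1})=0$ and $a_{s+1}-b_{s+1}=b_s-a_s$.

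\begin{lemma}\label{gens}
If $X$ has no repeated letter, the bimodule $B_X$ is generated by $1$. If $s,t$ are adjacent and $m=\max(s,t)$, then $B_{sts}$ is generated by $1$ and $q=x_m^{(1)}$. For $r$ distant from both, $B_{rsts}$ is generated by $1$ and $q=x_m^{(2)}$.
\end{lemma}

\begin{proof}
The sums $x_1+\dots+x_j$ generate $R$, and the $j$-th sum moves across every letter other than $j$. So it can be written in outer variables unless it lies between two letters $j$. In the last two cases only one sum is trapped in this way. It differs from $\pm q$ by outer variables, and $(q-a_s)(q-a_{s+1})=0$.
\end{proof}

\begin{lemma}\label{markov}
Let $Y$ be a word in colors less than $s$. Tensoring with $a_s-b_{s+1}\in B_s$ is a bijection $\Hom(R,B_Y)\to\Hom(R,B_{Ys})$.
\end{lemma}

\begin{proof}
Let $y_j\in B_{Ys}$ be the variables just left of the last letter, and put $e=y_s-b_{s+1}$. Then $B_{Ys}$ is free over $B_Y$ with basis $1,e$, and $(y_j-b_j)e=0$ for all $j$. Since $a_{s+1}=y_{s+1}$, for $g,h\in B_Y$ we have
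\[
(a_{s+1}-b_{s+1})(g+he)=g\,(y_{s+1}-y_s)+ge .
\]
So a central element has $g=0$. Finally $(a_j-b_j)he=(a_j-y_j)he$, so $he$ is central exactly when $h$ is central in $B_Y$.
\end{proof}

\subsection{Diagrammatic conventions}

Diagrams are read upward. In formulas, juxtaposition is the tensor product, $\circ$ is composition, and a word stands for its own identity map.

In both of our categories each color is self-dual, by maps $\Cu_s\colon\emptyset\to ss$ and $\Ca_s\colon ss\to\emptyset$. Turning the source of $\varphi\colon X\to Y$ up on the left gives $\hat\varphi\colon\emptyset\to X^*Y$, and this is a bijection
\begin{equation}\label{adj}
\Hom(X,Y)\cong\Hom(\emptyset,X^*Y).
\end{equation}
Carrying one leg around the diagram gives another bijection, the \emph{rotation}
\begin{equation}\label{rot}
\rho\colon\Hom(\emptyset,Xs)\to\Hom(\emptyset,sX),\qquad
\rho(\xi)=(sX\,\Ca_s)\circ(s\,\xi\,s)\circ\Cu_s .
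\end{equation}
When the vertices are invariant under rotation, isotopic diagrams give equal morphisms (see~\cite{Se}). The \emph{half-turn} of a diagram is its rotation by $180^\circ$. It reverses the order of both composition and tensor product.

\section{Definition of $\DC$}\label{sec-def}

We recall the definition from~\cite[Section 3]{EK}, writing the pictures as formulas. The category $\DC$ is $\Bbbk$-linear and strict monoidal. Its objects are words, and its morphisms have the following generators and relations.

\subsection{One color}

There are \emph{boxes} $[x_j]\colon\emptyset\to\emptyset$ of degree $2$, which generate a box $[f]$ for each $f\in R$. For each color there are \emph{dots} $\eta_s\colon\emptyset\to s$ and $\ep_s\colon s\to\emptyset$ of degree $1$, and \emph{trivalent vertices} $\mu_s\colon ss\to s$ and $\delta_s\colon s\to ss$ of degree $-1$. They make $s$ a Frobenius object: $(\mu_s,\eta_s)$ is an algebra structure, $(\delta_s,\ep_s)$ is a coalgebra structure, and
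\begin{equation}\label{frob}
(s\,\mu_s)\circ(\delta_s\,s)=\delta_s\circ\mu_s=(\mu_s\,s)\circ(s\,\delta_s).
\end{equation}
Thus $\Cu_s=\delta_s\circ\eta_s$ and $\Ca_s=\ep_s\circ\mu_s$ make $s$ self-dual, and dots and trivalent vertices are invariant under rotation. The other relations are
\begin{gather}
\Ca_s\circ\delta_s=0,\qquad \ep_s\circ\eta_s=[x_s-x_{s+1}],\qquad [f]\,s=s\,[f]\quad(f\in R^s),\label{one}\\
\eta_s\circ\ep_s=[x_s]\,s-s\,[x_{s+1}].\label{break}
\end{gather}

Hence any box can be moved across a strand, up to terms in which the strand is \emph{broken}, that is, replaced by $\eta_s\circ\ep_s$. Also $\mu_s\circ\delta_s=(s\,\Ca_s)\circ(s\,\delta_s)\circ\delta_s=0$. Breaking the middle edge on the left side of \eqref{frob} gives $\id_{ss}$, so
\[
\id_{ss}=(s\,[x_s]\,s)\circ\delta_s\circ\mu_s-\delta_s\circ\mu_s\circ(s\,[x_{s+1}]\,s).
\]
Moving the last box to the left by \eqref{break}, we obtain
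\begin{equation}\label{two}
\id_{ss}=\kappa_s\circ\mu_s+\delta_s\circ(\ep_s\,s),\qquad
\kappa_s=(s\,[x_s]\,s-[x_s]\,ss)\circ\delta_s .
\end{equation}

\subsection{Adjacent colors}

For adjacent $s,t$ there is a \emph{6-valent vertex} $v_{st}\colon sts\to tst$ of degree $0$, with $\rho(\hat v_{st})=\hat v_{ts}$. Put $\iota_{st}=(s\,\eta_t\,s)\circ\delta_s$ and $\pi_{st}=\mu_s\circ(s\,\ep_t\,s)$. The relations are
\begin{gather}
\id_{sts}=v_{ts}\circ v_{st}-\iota_{st}\circ\pi_{st},\label{three}\\
v_{st}\circ(\eta_s\,ts)=ts\,\eta_t+\iota_{ts}\circ(t\,\ep_s),\label{dot}\\
\begin{aligned}
&(s\,\mu_t\,st)\circ(st\,v_{st})\circ(v_{ts}\,ts)\circ(ts\,\delta_t\,s)\\
&\qquad\qquad=(v_{ts}\,t)\circ(ts\,\delta_t)\circ(\mu_t\,st)\circ(t\,v_{st}).
\end{aligned}\label{ass2}
\end{gather}
Relation \eqref{ass2}, two-color associativity, equates the diagram $\Theta$ of Figure~\ref{fig1} with its quarter-turn. We will also need \eqref{dot} with the colors exchanged and the dot rotated to the middle of the top:
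\begin{equation}\label{middot}
(s\,\ep_t\,s)\circ v_{ts}=\delta_s\circ\theta,\qquad
\theta=\ep_t\,s\,\ep_t+\eta_s\circ\Ca_t\circ(t\,\ep_s\,t).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\foreach \x in {0,7}{
\begin{scope}[xshift=\x cm]
\draw (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\draw (-1,0)--(-1.9,0) (1,0)--(1.9,0) (0,1)--(0,1.9) (0,-1)--(0,-1.9);
\draw[line width=1.8pt] (-1,0)--(1,0) (-1.7,.6)--(-1,0)--(-1.7,-.6) (1.7,.6)--(1,0)--(1.7,-.6);
\end{scope}}
\draw[densely dashed] (7,-1)--(7,1) (6.4,1.7)--(7,1)--(7.6,1.7) (6.4,-1.7)--(7,-1)--(7.6,-1.7);
\node at (-2.7,0) {$\Theta=$};
\node at (4.3,0) {$\Xi=$};
\end{tikzpicture}
\caption{Thick edges have color $s$, thin edges $t$, and dashed edges $u$.}\label{fig1}
\end{figure}

\subsection{Distant colors}

For distant $r,s$ there is a \emph{crossing} $c_{rs}\colon rs\to sr$ of degree $0$, with $\rho(\hat c_{rs})=\hat c_{sr}$. Let $c_{r,X}\colon rX\to Xr$ denote a row of crossings. If $g\colon X\to Y$ is one of the generators $\ep,\delta,c,v$, and $r$ is distant from its colors, then
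\begin{equation}\label{slide}
c_{r,Y}\circ(r\,g)=(g\,r)\circ c_{r,X}.
\end{equation}
By rotation this also holds for $\eta$ and $\mu$. It therefore holds for a cap, which says that $c_{sr}$ is inverse to $c_{rs}$. So a strand slides freely over any graph in colors distant from its own, and a dot can be \emph{retracted} along its edge, past any crossings.

Finally, let $s,t,u$ be consecutive colors, with $t$ in the middle, and define a morphism $tsutus\to sutust$ by
\[
Z_{su}=(s\,v_{tu}\,st)\circ(stu\,v_{st})\circ(st\,c_{su}\,ts)\circ(v_{ts}\,uts)\circ(ts\,v_{ut}\,s).
\]
This is the diagram $\Xi$ of Figure~\ref{fig1}, and $Z_{us}$ is its quarter-turn. The last relation, three-color associativity, is
\begin{equation}\label{ass3}
Z_{su}=(c_{us}\,t\,c_{su}\,t)\circ Z_{us}\circ(t\,c_{su}\,t\,c_{us}).
\end{equation}

\subsection{The functor $\F$}

The functor sends $X$ to $B_X$ and $[f]$ to multiplication by $f$. We use the same name for a generator and its image. For adjacent $s,t$, let $q$ be as in Lemma~\ref{gens}, and let $x_z$ be the variable moved by $t$ but not by $s$. The images are
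\begin{equation}\label{functor}
\begin{gathered}
\eta_s(1)=a_s-b_{s+1},\qquad \mu_s(f\ot g\ot h)=f\,\partial_s(g)\ot h,\\
\ep_s(1)=1,\quad \delta_s(1)=1,\quad c_{rs}(1)=1,\quad v_{st}(1)=1,\quad v_{st}(q)=b_z .
\end{gathered}
\end{equation}
By Lemma~\ref{gens}, there is at most one bimodule map with the given values in each case. These are the maps of~\cite[Section 3.4]{EK}, and they have the degrees of the corresponding generators.

\begin{prop}\label{isfunctor}
The bimodule maps \eqref{functor} exist and satisfy the relations of $\DC$. Hence they define a monoidal functor $\F\colon\DC\to\SC$.
\end{prop}

The proof is in Section~\ref{sec-functor}.

\section{Consequences}\label{sec-conseq}

\subsection{Terminology}

Fix a color $s$, and put $t=s-1$ and $u=s-2$. Cases involving a color that does not exist are to be ignored. An \emph{$s$-diagram} is a diagram in colors at most $s$, with arbitrary boxes. Its edges of color $s$, with crossings disregarded, form the \emph{$s$-graph}. The \emph{nodes} of this graph are its dots and its \emph{branch points}. A branch point is either a trivalent vertex or a 6-valent vertex with colors $s,t$.

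We always draw an $s$-diagram so that the edges of the $s$-graph are monotone in height, the nodes are at distinct heights, and each branch point has $s$-edges going both up and down. Every composite of generators can be drawn in this way. Each node is then an \emph{ascent} ($\eta_s$, $\delta_s$ or $v_{ts}$) or a \emph{descent} ($\ep_s$, $\mu_s$ or $v_{st}$), which raises or lowers the number of $s$-strands by one. The \emph{width} of the drawing is the largest number of $s$-strands at any height. Other colors are not counted.

\subsection{Two reductions}

The first reduction concerns objects, and the second concerns morphisms.

\begin{lemma}\label{thin}
Let $X$ be a word in colors at most $s$. Then $\id_X=\sum_k i_k\circ p_k$ for finitely many morphisms $p_k\colon X\to X_k$ and $i_k\colon X_k\to X$, where $|X_k|_s\le1$, and where $i_k,p_k$ involve only colors at most $s$ and boxes $[x_j]$ with $j\le s$.
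\end{lemma}

\begin{proof}
Use induction on $s$, and then on $|X|_s$. If $|X|_s\ge2$, then $X$ contains a subword $sYs$ with $Y$ in smaller colors. By induction we may assume that $|Y|_t\le1$. Invertible crossings move the other letters of $Y$ outside, leaving $ss$ or $sts$. Now \eqref{two} or \eqref{three} writes the identity as a sum of maps through words with fewer letters $s$.
\end{proof}

\begin{prop}\label{width}
Every $s$-diagram $X\to Y$ is a linear combination of $s$-diagrams of width at most $\max(|X|_s,|Y|_s)$.
\end{prop}

The proof is in Section~\ref{sec-graph}.

\begin{cor}\label{onto}
Every endomorphism of $\emptyset$ is a box $[f]$. If $Y$ is a word in colors less than $s$, then $\xi\mapsto\xi\,\eta_s$ is a surjection $\Hom(\emptyset,Y)\to\Hom(\emptyset,Ys)$.
\end{cor}

\begin{proof}
Width zero means that the color is absent. So Proposition~\ref{width}, applied to $n,n-1,\dots$ in turn, removes all colors larger than those on the boundary. This proves the first claim. For the second, one more application leaves $s$-diagrams $\emptyset\to Ys$ of width one. These have no branch points, so the $s$-graph consists of segments, exactly one of which reaches the boundary. Retract the dots. That segment becomes $\eta_s$, and the others become boxes by \eqref{one}.
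\end{proof}

\subsection{$\F$ is fully faithful}

\begin{thm}\label{main}
Over any commutative ring $\Bbbk$, the functor $\F\colon\DC\to\SC$ is an equivalence of $\Bbbk$-linear monoidal categories. It induces isomorphisms of graded $R$-bimodules on all Hom spaces.
\end{thm}

\begin{proof}
The functor is surjective on objects, and it respects degrees and the two actions of $R$. Call a word $X$ \emph{good} if $\F\colon\Hom(\emptyset,X)\to\Hom(R,B_X)$ is bijective. By \eqref{adj} it suffices to show that all words are good.

The empty word is good, since $f\mapsto[f]$ is surjective and $\F[f]=f$. Suppose that all words in colors less than $s$ are good, and let $X$ have colors at most $s$. By Lemma~\ref{thin}, the map $\F$ for $X$ is a retract of the direct sum of the maps $\F$ for the $X_k$. A retract of an isomorphism is an isomorphism, so we may assume that $|X|_s=1$. Since $\F$ commutes with \eqref{rot}, we may assume further that $X=Ys$. Tensoring with $\eta_s$ gives a commutative square
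\[
\begin{CD}
\Hom(\emptyset,Y) @>>> \Hom(\emptyset,Ys)\\
@V{\F}VV @VV{\F}V\\
\Hom(R,B_Y) @>>> \Hom(R,B_{Ys}).
\end{CD}
\]
The left arrow is bijective by induction, and the bottom arrow is bijective by Lemma~\ref{markov}. The top arrow is surjective by Corollary~\ref{onto}. Hence the right arrow is bijective.
\end{proof}

Adjoining grading shifts, direct sums and summands to both sides gives the equivalence between the diagrammatic category and the category of Soergel bimodules.

\section{Proofs}

\subsection{$\F$ is a functor}\label{sec-functor}

The four one-color maps clearly exist. Coassociativity and the counit axioms are immediate. The unit axioms say that $\partial_s(x_s)=\partial_s(-x_{s+1})=1$. Both sides of the associativity axiom send $1\ot f\ot g\ot1$ to $\partial_s(f)\partial_s(g)\ot1$, and all three terms of \eqref{frob} send $1\ot f\ot1$ to $\partial_s(f)\ot1\ot1$. Relations \eqref{one} and \eqref{break} are seen by evaluating at $1$. So each $B_s$ is self-dual, with
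\[
\Cu_s(1)=a_s-b_{s+1},\qquad \Ca_s(f\ot g\ot h)=f\,\partial_s(g)\,h .
\]

For a set $J$ of colors, define
\[
\omega_J(a,b)=\prod(a_i-b_j),\qquad\text{over all $i<j$ with $\{i,\dots,j-1\}\subset J$.}
\]
We regard $\omega_J$ as an element of $B_X$ for every word $X$ in the colors of $J$. It involves only outer variables, so \emph{a bimodule map that sends $1$ to $1$ sends $\omega_J$ to $\omega_J$}.

\begin{lemma}\label{omega}
The element $\omega_J$ is central, and $\rho(\omega_J)=\omega_J$.
\end{lemma}

\begin{proof}
For centrality we treat each maximal interval of $J$ separately. It is enough to show that, in any commutative ring, the identity $\prod_{i\le m}(T-a_i)=\prod_{i\le m}(T-b_i)$ implies that $\prod_{i<j\le m}(a_i-b_j)$ kills every $a_j-b_j$. This is clear for $m=1$. Putting $T=b_m$ shows that $P=\prod_{i<m}(a_i-b_m)$ kills $a_m-b_m$. Modulo the annihilator of $P$ we can therefore cancel the monic factor $T-a_m=T-b_m$ and use induction on $m$.

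For $s\in J$ write $\omega_J(a,b)=(a_s-b_{s+1})\,\omega'(a,b)$. The polynomial $\omega'$ is symmetric in $a_s,a_{s+1}$ and in $b_s,b_{s+1}$. In \eqref{rot}, the cup produces
\[
(a_s-b_{s+1})\,(y_s-w_{s+1})\,\omega'(y,w)\in B_{sXss},
\]
where $y$ and $w$ are the variables in the second factor and the next-to-last factor. By symmetry $\omega'(y,w)=\omega'(a,b)$. The cap replaces $y_s-w_{s+1}$ by $\partial_s(-x_{s+1})=1$, which leaves $\omega_J(a,b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{isfunctor}]
\emph{The vertices.} Define bimodule maps by $\hat c_{rs}=\omega_{\{r,s\}}$ and $\hat v_{st}=\omega_{\{s,t\}}$. They are invariant under rotation by Lemma~\ref{omega}, so isotopy may be used from now on. To compare them with \eqref{functor}, turn the source back down with caps. This gives
\[
c_{rs}(1)=\partial_r\partial_s\,\omega_{\{r,s\}}=1,\qquad
v_{st}(1\ot f\ot1\ot1)=\partial_s\big(f(a)\,\partial_t\partial_s\,\omega_{\{s,t\}}\big),
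\]
where the operators act on the variables $a$. Shifting indices, take $\{s,t\}=\{1,2\}$. Then $\omega_{\{1,2\}}=(a_1-b_2)(a_1-b_3)(a_2-b_3)$, and
\[
\partial_2\partial_1\omega_{\{1,2\}}=a_1-b_3,\qquad \partial_1\partial_2\omega_{\{1,2\}}=a_1+a_2-b_2-b_3 .
\]
Taking $f=1$ gives $v_{12}(1)=v_{21}(1)=1$. Taking $f=x_2$ gives $v_{12}(q)=b_3$ and $v_{21}(q)=a_1+a_2+a_3-b_2-b_3=b_1$, as required.

\emph{Relations \eqref{slide}, \eqref{three} and \eqref{dot}.} We evaluate on the generators of Lemma~\ref{gens}. Both sides of \eqref{slide} send $1$ to $1$, and when $g=v$ both send $q$ to $b_z$. For the other two relations, the symmetry $x_j\mapsto-x_{n+2-j}$ of \eqref{functor}, which reverses the colors, lets us take $(s,t)=(1,2)$. Then $\pi_{12}(1)=0$, $\pi_{12}(q)=-1$ and $\iota_{12}(1)=q-b_3$. So the right side of \eqref{three} fixes $1$ and sends $q$ to $b_3+(q-b_3)=q$. The two sides of \eqref{dot} send $1$ to $a_1-b_3$ and to $(x_2^{(2)}-b_3)+(a_1-x_2^{(2)})$.

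\emph{Relation \eqref{ass2}.} To build $\Theta$ with all legs up, start with $\hat v_{ts}=\omega_{\{s,t\}}$, apply $\delta_t$ to the first and third legs, and apply $v_{ts}$ to the resulting second, third and fourth legs. These maps send $1$ to $1$, so the result is $\omega_{\{s,t\}}$. By Lemma~\ref{omega}, every rotation of $\Theta$ has this value too.

\emph{Relation \eqref{ass3}.} Take the colors to be $J=\{1,2,3\}$. Rotations and crossings preserve $\omega_J$, so it suffices to show that $\Xi$ has the value $\omega_J$ in one position. We use the composite
\[
\underline{121}321\to21\underline{232}1\to213231\to23\underline{121}3\to\underline{232}123\to323123,
\]
in which the third arrow consists of two crossings and each other arrow is a 6-valent vertex on the underlined letters. The four vertices are the west, south, east and north corners of $\Xi$. The first crossing is its center, and the second only exchanges two neighboring legs.

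Turn the source up. The first arrow becomes $\omega_{\{1,2\}}$ nested inside three cups. With $p=x_1^{(3)}$ and $p'=x_2^{(3)}$, this element of $B_{123\,121\,212\,321}$ is
\[
(a_1-b_2)(x_2^{(1)}-b_3)(x_3^{(2)}-b_4)\cdot(p-x_2^{(9)})(p-x_3^{(9)})(p'-x_3^{(9)}).
\]
The remaining arrows act on the last six letters, so only the last three factors can change. Moving a symmetric polynomial across the ninth letter, we rewrite their product as
\[
(p-x_3^{(7)})(p-x_2^{(8)})(p'-x_3^{(9)}).
\]
Each remaining 6-valent vertex now meets just one of these factors, and acts on it by the rule $q\mapsto b_z$. The first replaces $x_3^{(9)}$ by $b_4$. After the crossings $x_2^{(8)}$ has become $x_2^{(9)}$, and the second vertex replaces it by $x_3^{(11)}$. The third replaces $x_3^{(7)}$ by $x_4^{(9)}=x_4^{(11)}$. The last letter is now $3$, so the product has become $(p-b_4)(p-b_3)(p'-b_4)$. Since $p=x_1^{(1)}=x_1^{(2)}$ and $p'=x_2^{(2)}$, the whole element is
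\[
(a_1-b_2)\prod_{i\le2}(x_i^{(1)}-b_3)\prod_{i\le3}(x_i^{(2)}-b_4)=\prod_{i<j\le4}(a_i-b_j)=\omega_J .\qedhere
\]
\end{proof}

\subsection{Graphical proofs}\label{sec-graph}

We return to the notation $t=s-1$, $u=s-2$. A \emph{peak} is an $s$-diagram with exactly two nodes, an ascent followed by a descent. If its width is $L$, then its source and target each have $L-1$ letters $s$.

\begin{lemma}\label{peak}
Suppose that $s=1$ or that Proposition~\ref{width} holds for the color $t$. Then every peak is a linear combination of $s$-diagrams of smaller width.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{width}, given the lemma]
Use induction on $s$, and then on the width $L$. Suppose that $L>\max(|X|_s,|Y|_s)$. Each maximal interval of heights with $L$ strands of color $s$ begins with an ascent and ends with a descent, so it lies in a peak. Lowering all these peaks gives diagrams of width less than $L$.
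\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[line width=1.5pt]
\draw (0,0)--(0,.4)--(-.3,.7)--(-.3,1.5) (0,.4)--(.3,.7)--(.3,1.5);
\draw (1,1.5)--(1,1.1)--(.7,.8)--(.7,0) (1,1.1)--(1.3,.8)--(1.3,0);
\node at (.5,-.5) {(a)};
\begin{scope}[xshift=3.5cm]
\draw (0,1.5)--(0,1.1)--(.3,.8)--(.3,0) (0,1.1)--(-.3,.8)--(-.3,.4);
\fill (-.3,.4) circle (3pt);
\node at (0,-.5) {(b)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0)--(0,.4)--(-.3,.7)--(-.3,1.5) (0,.4)--(.7,1.1)--(.7,1.5) (.7,1.1)--(1,.8)--(1,0);
\node at (.35,-.5) {(c)};
\end{scope}
\begin{scope}[xshift=9.3cm]
\draw (0,0)--(0,.35)--(-.4,.75)--(0,1.15)--(0,1.5) (0,.35)--(.4,.75)--(0,1.15);
\node at (0,-.5) {(d)};
\end{scope}
\end{tikzpicture}
\caption{The $s$-graphs of the four kinds of peak.}\label{fig2}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{peak}]
There are four cases, illustrated in Figure~\ref{fig2}.

(a) \emph{No $s$-edge joins the nodes.} They lie on components of the $s$-graph that stand side by side. An isotopy moves the ascent above the descent, and the width drops.

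In the other cases, shrink the two nodes, the $s$-edges joining them, and anything these edges enclose into a small rectangle. It is enough to lower the width inside the rectangle. Anything without nodes that we move out of the rectangle can be ignored.

(b) \emph{One node is a dot, joined to the other node.} Retract the dot. If it meets another dot, we get a box. If it meets a branch point, use a unit or counit axiom, or a rotation of \eqref{dot}. In each resulting term the $s$-graph is a vertical line or a broken line, so the width has dropped from two to one.

(c) \emph{Two branch points are joined by one edge.} The width is three. Call a morphism \emph{narrow} if it is a combination of $s$-diagrams of width at most two. Composites and half-turns of narrow morphisms are narrow.

Tilting the joining edge if necessary, we may assume that the left node is the lower one. The strands crossing this edge form a word $M$ in colors at most $u$. If either node is a trivalent vertex, they all slide off over it. Otherwise, apply Lemma~\ref{thin} to $M$ on one side of the edge, and slide each $p_k$ across to the other side. This reduces us to $|M|_u\le1$. The letters less than $u$ are distant from both $s$ and $t$, so they slide off over the nodes. Up to a half-turn, we are left with one of
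\begin{align*}
H_1&=(s\,\mu_s)\circ(\delta_s\,s), & H_3&=(st\,v_{st})\circ(v_{ts}\,ts),\\
H_2&=(s\,v_{st})\circ(\delta_s\,ts), & H_4&=(stu\,v_{st})\circ(st\,c_{su}\,ts)\circ(v_{ts}\,uts).
\end{align*}
The first is narrow by \eqref{frob}. Note that the right sides of \eqref{ass2} and \eqref{ass3} are narrow as written.

For $H_2$, precompose \eqref{ass2} with $\eta_t\,sts$ and expand $v_{ts}\circ(\eta_t\,st)$ by \eqref{dot}. After the unit and counit axioms, the left side becomes
\[
H_2+(s\,\mu_t\,st)\circ\big(st\,(v_{st}\circ(\eta_s\,ts))\big)\circ(s\,\delta_t\,s).
\]
The second term is narrow by \eqref{dot}, so $H_2$ is narrow.

For $H_3$, which equals its own half-turn, insert \eqref{two} on the letters $tt$ of the target, and the half-turn of \eqref{two} on those of the source. One term contains the left side of \eqref{ass2}, so it is narrow. Each other term contains $(s\,\ep_t\,tst)\circ H_3$ or its half-turn. By \eqref{middot} this equals $H_2\circ(\theta\,ts)$, which is narrow.

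For $H_4$, insert \eqref{three} on the letters $tut$ of both source and target. One term contains $Z_{su}$, so it is narrow by \eqref{ass3}. In each other term the $u$-edge of $H_4$ ends in a dot. Retracting this dot across the $s$-edge turns $H_4$ into $H_3$.

(d) \emph{Two branch points are joined by two edges.} The width is two. The edges bound a disk, whose interior is a $t$-diagram (or just a box, if $s=1$). A $t$-edge can reach the boundary of the disk only as the middle leg of a 6-valent node, so this happens at most once at the bottom and once at the top. By Proposition~\ref{width} for the color $t$, we may assume that the $t$-graph in the disk has width at most one, and hence consists of segments.

Retract the dots on these segments. A segment with two dots becomes a box. A segment with one dot becomes a dot on the middle leg of a node. By \eqref{middot} or its half-turn, that node can be replaced by a trivalent vertex, together with diagrams of width one outside the disk. So we may assume one of two things. Either both nodes are trivalent and the disk has no $t$-edge, or both are 6-valent and the only $t$-edge in the disk joins them.

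Everything else in the disk is a box or has colors at most $u$. Push it out across the two $s$-edges. Moving boxes produces extra terms in which an $s$-edge is broken. Such a term is a composite of two peaks of kind (b), so it reduces to width one. Any strand that still crosses the disk is distant from the colors of the nodes, and slides off over one of them. What remains is
\[
\mu_s\circ\delta_s=0\qquad\text{or}\qquad v_{st}\circ v_{ts}=\id_{tst}+\iota_{ts}\circ\pi_{ts},
\]
and both terms on the right have width one.
\end{proof}

\end{document}
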